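# Optimal adaptive mesh refinement for high mass-ratio binary black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study refinement criteria for block-based adaptive meshes around binaries of mass ratio $q\gg1$. Rashti et al. found the "sphere-in-sphere" criterion to be the most economical of three at equal masses, and left high mass ratios open. We show that there the moving spheres modulate the truncation error of the large hole, and that this modulation radiates. For the leading-order error of sixth-order finite differences in a scalar model of a circular binary, we prove that a mismatch $\mu$ generically costs at least of order $q^{1/2}\log q\;\mu^{-1/4}$ mesh blocks with that criterion. A uniform resolution floor at the orbital scale still costs $q^{1/3}\mu^{-1/4}$. We introduce a "necklace" criterion that needs only $(\log q)^{3/2}\mu^{-1/4}$ blocks in any fixed frequency band, and prove that this is optimal among all meshes in a worst-case sense. A "ring" variant needs $q^{1/9}(\log q)^{1/2}\mu^{-1/4}$ blocks with no band limit. The results are analytic and asymptotic in $q$; we report no simulations.

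## 1. Introduction

Waveform models for next-generation detectors must be calibrated against numerical relativity at mass ratios where simulations are scarce and expensive [1, 2]. Such simulations rely on adaptive mesh refinement (AMR), and the refinement criterion largely determines the accuracy obtained for a given cost.

The criteria in use follow either the punctures or a local error indicator [3, 4]. Rashti et al. [5] compared nested boxes, nested spheres and a truncation-error indicator in `GR-Athena++`. The spheres gave the best mismatch for the cost in an equal-mass binary, and were later adopted for a waveform catalog [6]. The design of criteria for high mass ratios was left as future work.

Refinement boundaries are known to generate noise [7, 8]. To limit regridding, `Dendro-GR` combines nested spheres and wavelet refinement with a uniform resolution floor over the orbital region [9]. It has recently reached $q=24$ [10]. That work estimates $O(\log q)$ grid points for ideal AMR, without fixing the waveform error. We know of no earlier determination of how the cost at fixed waveform error depends on $q$.

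In this work we determine this dependence in a model problem, and give a criterion that attains the optimum. The signal is proportional to the small mass, whereas the truncation error of the background is proportional to the large one. On a static mesh the latter does not radiate, but on a mesh that follows the small hole it does. Placing fictitious trackers at equal intervals along the orbit moves this radiation out of the band. Table 1 summarizes the outcome.

| Criterion | Blocks, in units of $\mu^{-1/4}$ | Updates per orbit, in units of $\mu^{-1/3}$ |
|---|---|---|
| Sphere-in-sphere [5] | $\gtrsim q^{1/2}\log q$ | $\gtrsim q^{5/3}\log q$ |
| Orbital floor, after [9] | $\gtrsim q^{1/3}$ | $\gtrsim q^{4/3}$ |
| **Ring** (all frequencies) | $\lesssim q^{1/9}(\log q)^{1/2}$ | $\lesssim q^{10/9}(\log q)^{1/2}$ |
| **Necklace** (fixed band) | $\lesssim(\log q)^{3/2}$ | $\lesssim q(\log q)^{3/2}$ |
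| Any mesh (worst case) | $\gtrsim(\log q)^{3/2}$ | $\gtrsim q(\log q)^{3/2}$ |

*Table 1. Cost of a mismatch $\mu$. The hypotheses are stated in the Theorem of Section 4.3.*

Our error model follows Baker and van Meter [7], who treated the truncation error as a source for a continuum error field. Weighting it by the kernel of the observable, and optimizing the mesh against that weight, are standard in goal-oriented adaptivity [11]. The cancellation of low harmonics by equally spaced copies is familiar from rotor acoustics [12].

Section 2 sets up the mesh and the error model, and Section 3 defines the criteria. Section 4 treats their efficiency, convergence and waveform accuracy in turn. Section 5 discusses the scope of the results. We set $G=c=1$ and take the orbital radius of the small hole as the unit of length.

## 2. Adaptive mesh refinement and its waveform error

### 2.1 Grid setup

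The domain $Q=[-S,S]^3$, with $S\ge4$, is covered by the leaves of an octree. Each leaf is a block of $16^3$ cells, and touching blocks differ by at most one level. We write $h(x,t)$ for the local spacing and $h_{\min}$ for its minimum.

We consider meshes that repeat with the orbital period $T$, and denote the time average by $\langle\cdot\rangle$. As in `GR-Athena++`, there is one global time step, proportional to $h_{\min}$. The mean number of blocks and the number of grid point updates per orbit are

$$
\mathcal B=\Big\langle\int_Q(16h)^{-3}\,d^3x\Big\rangle,\qquad \mathcal N\asymp \mathcal B/h_{\min}. \tag{1}
$$

### 2.2 Model binary

The secondary has mass $m=M/q$, with $M\le1/4$ and $q\ge2$. It moves on $z(t)=(\cos\Omega t,\sin\Omega t,0)$, where $0<\Omega<1$. The primary has mass $M$ and is located at $-z/q$. We write

$$
r=|x|,\qquad \rho=|x-z(t)|,\qquad \Lambda=\log_2q .
$$

As a model for a component of the linearized metric, we take the retarded solution of

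$$
(\partial_t^2-\Delta)u=4\pi\sigma,\qquad \sigma=M\zeta_M(x+z/q)+m\zeta_m(x-z). \tag{2}
$$

Here $\zeta_a(x)=a^{-3}\zeta(x/a)$, and $\zeta\ge0$ is smooth, radial, of unit integral and supported in the unit ball. Each body thus has a size equal to its mass.

Let $Y_{22}=Y\sin^2\theta\,e^{2i\varphi}$, with $Y>0$. Up to a constant factor, a periodic source $s$ radiates in the $(2,2)$ mode at frequency $k\Omega$ with amplitude

$$
\psi_k[s]=\Big\langle e^{ik\Omega t}\int s\,\Phi_k\,d^3x\Big\rangle,\qquad \Phi_k=j_2(k\Omega r)\,Y_{22}^*, \tag{3}
$$

where $j_2$ is the spherical Bessel function. The exact waveform is $\psi=\psi[\sigma]$. We use the norm

$$
\|\psi\|^2=\sum_{0<|k|\le K}w_k|\psi_k|^2,\qquad 2\le K\le\infty .
$$

The weights $w_k$ are positive and bounded. They can represent a detector noise curve or, for finite $K$, the time derivatives in $\Psi_4$.

From now on, $c$ and $C$ denote positive constants. They may depend on $\Omega$, $M$, $S$, $\zeta$, $K$ and the weights, but not on $q$, the tolerance or the mesh. Since $|j_2(x)|\le C/|x|$ and $\sum k^{-2}<\infty$,

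$$
\|\psi[s]\|\le C\Big\langle\int|s|\,r^{-1}d^3x\Big\rangle . \tag{4}
$$

**Lemma 1.** *Let $\mathcal D=\sum_i\partial_i^8$, and let $u_0$ be the static potential of $\zeta_M$, so that $u_0$ is smooth and equals $1/r$ for $r\ge M$. Then $u=Mu_0+mu_1$, with*

$$
|\mathcal Du_1|\le C(\rho+m)^{-9}\quad\text{on }Q. \tag{5}
$$

*Moreover, $\psi_k=0$ for $k\ne2$, and $cm\le|\psi_2|\le Cm$.*

*Proof.* The retarded potential of $\zeta_M(x+sz)$ is smooth in $x$ and in $s\in[0,\frac12]$. The field of the primary therefore differs from $Mu_0$ by $O(M/q)=O(m)$ on $Q$, together with its spatial derivatives.

The field of the secondary is $m\,\zeta_m*V$, where $V$ is the Liénard–Wiechert potential of a unit point source. Write $x=z(t)+\rho n$, and write the retarded time as $t-\lambda\rho$. Then

$$
\lambda=\Big|n+\lambda\int_0^1\dot z(t-s\lambda\rho)\,ds\Big| .
$$

The $\lambda$-derivative of the right side is at most $\Omega<1$ in modulus. By the implicit function theorem, $\lambda$ and hence $\rho V$ are smooth in $(\rho,n,t)$ up to $\rho=0$. Thus $|\partial_x^\alpha V|\le C\rho^{-1-|\alpha|}$ on bounded sets. We obtain (5) by placing the derivatives on $V$ when $\rho\ge2m$, and on $\zeta_m$ otherwise.

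The kernel $\Phi_k$ solves the Helmholtz equation. Its average against $\zeta_a$ is therefore its central value times $\int\zeta_a\,j_0(k\Omega|x|)\,d^3x$. Both central values vary as $e^{-2i\Omega t}$, so only $k=2$ survives in (3). For $k=2$ the averaging factors lie in $[\frac12,1]$. The central values contribute $mYj_2(2\Omega)$ and $MYj_2(2\Omega/q)=O(m/q)$, and both are positive. ∎

### 2.3 Truncation error and mismatch

The centered sixth-order Laplacian is $\Delta+h^6\mathcal D/560+O(h^8)$. To leading order, the numerical error solves the wave equation with source

$$
\tau=\frac{h^6}{560}\big(M\,\mathcal Du_0+m\,\mathcal Du_1\big)\quad\text{on }Q,\qquad\text{so that}\qquad \delta\psi=\psi[\tau/4\pi]. \tag{6}
$$

We take (6) as the definition of the waveform error. It describes a stable scheme whose prolongation and time integration are more accurate than its stencil. Only Proposition 3 goes beyond this model.

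By (5), the second term of $\tau$ contributes at most $Cm\mathcal E$ to each $|\delta\psi_k|$, where

$$
\mathcal E=\Big\langle\int_Qh^6(\rho+m)^{-9}\,d^3x\Big\rangle \tag{7}
$$

measures how well the field of the secondary is resolved.

The mismatch is $\mathcal M=1-\cos\vartheta$, where $\cos\vartheta$ is the modulus of the normalized overlap of $\psi$ and $\psi+\delta\psi$. Since $\psi$ is a single spectral line, this overlap is already maximized over time and phase shifts. Elementary geometry gives

$$
\mathcal M\le\frac{\|\delta\psi\|^2}{\|\psi\|^2}\quad\text{if }\|\delta\psi\|\le\|\psi\|,\qquad\qquad \tan\vartheta\ge\frac{c\,|\delta\psi_{-2}|}{|\psi_2|+|\delta\psi_2|}. \tag{8}
$$

The first bound also holds for the unmaximized overlap of [5], and the second holds for it a fortiori.

## 3. Refinement indicators

### 3.1 Tracker-based AMR

**Sphere-in-sphere.** The criterion of [5] starts from a root grid of $N^3$ cells. It assigns the target level $\min(\lfloor\log_2(S/d)\rfloor,l_{\max})$ to a block, where $d$ is the Euclidean distance from the punctures to eight points inside the block. The splitting radius, spacing and block side on level $l$ are therefore

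$$
R_l=2^{-l-1}S,\qquad h_l=4R_l/N,\qquad s_l=16h_l .
$$

Let $U_l(t)$ be the union of the split blocks of level $l<l_{\max}$. For $N\ge256$ we use only the following property:

> **(S)** $U_l$ contains every point within $R_l-2s_l$ of a puncture, and no point farther than $R_l+2s_l$ from both.

It holds because a block has diameter less than $2s_l$, and because the 2:1 constraint only adds blocks that touch $U_{l+1}$. We assume that the finest region shrinks with the small hole, $2^{-l_{\max}}S\le4m$. In [5] this radius is about $2.5m$.

**Orbital floor.** We idealize the floor of [9] as follows. A static mesh has uniform spacing $h_f$ on $\frac12\le r\le\frac32$. It is refined further only on a moving set $U(t)$ that satisfies

$$
B(z,(1-\beta)R)\subset U(t)\subset B(z,(1+\beta)R).
$$

Here $B(z,R)$ is the ball of radius $R$ about $z$, and $R$ and $\beta$ are at most a small constant $c_0$. On $U(t)$ we require $h\le h_f/2$, and allow any nesting of finer levels.

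### 3.2 Orbit-based AMR

For the **necklace**, fix an integer $p>K$ and let

$$
\Gamma(t)=\{z(t+jT/p):\ j=0,\dots,p-1\}.
$$

One of these points is the secondary, and the others are fictitious trackers. For the **ring**, let $\Gamma$ be the whole orbit. In both cases put $d=\operatorname{dist}(x,\Gamma(t))$, so that $d\le\rho$.

Given an accuracy parameter $\eta\le1/48$, define

$$
\epsilon=\eta\Lambda^{-1/6},\qquad r_*=\tfrac12q^{-1/9},
$$

$$
H(x,t)=\max\Big\{\eta m,\ \epsilon\min\big[\rho,\ \max(d,r_*),\ \max(r,M)\big]\Big\}. \tag{9}
$$

Outside the ball $\rho<r_*$, the target spacing $H$ does not distinguish the secondary from the rest of $\Gamma$. Up to a constant, $r_*$ is the distance at which the eighth derivatives of the two fields are equal.

> **Algorithm 1.** *Input:* $\eta$, $\Gamma(t)$ and $z(t)$.
> 1. Start with the single block $Q$.
> 2. Split any block whose spacing exceeds the value of $H$ at its center.
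> 3. Apply step 2 to the children, until no block is split.

**Lemma 2.** *Algorithm 1 produces a 2:1 balanced mesh with $0.7h\le H<2.6h$ everywhere.*

*Proof.* The function $H$ is $\epsilon$-Lipschitz and at least $\eta m$, so the algorithm terminates. The root block is split. A point of a block of spacing $h$ lies within $8\sqrt3\,h$ of its center, and $8\sqrt3\,\epsilon<0.3$.

A leaf containing $x$ is not split, so $h\le H(x)+0.3h$. Its parent is split, so $2h>H(x)-0.6h$. The spacings of two leaves that share a point thus have a ratio below $2.6/0.7<4$. This ratio is a power of two, so it is at most 2. ∎

## 4. Results

### 4.1 Efficiency

**Proposition 1.** *The necklace has $\mathcal B\le Cp\,\Lambda^{3/2}\eta^{-3}$, and the ring has $\mathcal B\le Cq^{1/9}\Lambda^{1/2}\eta^{-3}$. Both have $h_{\min}\ge\eta m/2.6$. A sphere-in-sphere mesh has $\mathcal B\ge cN^3\Lambda$ and $h_{\min}\le8m/N$.*

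*Proof.* The bound on $h_{\min}$ follows from Lemma 2, which also gives $\mathcal B\le C\langle\int H^{-3}\rangle$. For any point $y\in Q$,

$$
\int_Q\max(m,|x-y|)^{-3}\,d^3x\le C\Lambda,\qquad \int_Q\max(r,M)^{-3}\,d^3x\le C. \tag{10}
$$

For the necklace, $\rho\ge d$ and $\eta\ge\epsilon$ give $H\ge\epsilon\min[\max(m,d),\max(r,M)]$. Summing (10) over the $p$ trackers yields $\mathcal B\le Cp\Lambda\epsilon^{-3}$.

For the ring, $H\ge\epsilon\min[\max(m,\rho),\max(d,r_*),\max(r,M)]$. The set $\{d\le s\}\cap Q$ has volume at most $Cs^2$, so $\int_Q\max(d,r_*)^{-3}\le C/r_*$. Hence $\mathcal B\le C(\Lambda+q^{1/9})\epsilon^{-3}\le Cq^{1/9}\epsilon^{-3}$. In both cases we substitute $\epsilon^{-3}=\Lambda^{1/2}\eta^{-3}$.

For sphere-in-sphere, (S) shows that $U_l$ contains a ball of radius $R_l/2$. It therefore consists of at least $cN^3$ blocks, and each split adds seven leaves. The assumption on $l_{\max}$ gives $l_{\max}\ge\Lambda$ and the bound on $h_{\min}$. ∎

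### 4.2 Convergence

We first show that the new criteria converge uniformly in the mass ratio.

**Proposition 2.** *For the necklace with $K<p$, and for the ring with any $K\le\infty$,*

$$
\|\delta\psi\|\le C\eta^6\|\psi\| .
$$

*The only property of $\mathcal Du_1$ used is the bound (5).*

*Proof.* Let $\bar H\ge H$ be defined by (9) with the entry $\rho$ omitted, and let $\bar h$ be the mesh it generates. Split the source as

$$
560\,\tau=M\bar h^6\,\mathcal Du_0+M(h^6-\bar h^6)\,\mathcal Du_0+mh^6\,\mathcal Du_1 .
$$

*First term.* The mesh $\bar h$ depends on time only through the set $\Gamma(t)$. It is static for the ring, and has period $T/p$ for the necklace. This term therefore contributes nothing to $\delta\psi_k$ for $0<|k|\le K$.

*Second term.* We have $H=\bar H$ wherever $\rho\ge r_*$. Where $\rho<r_*$, we have $\bar H\le\max(\eta m,\epsilon r_*)=\epsilon r_*$. The last equality holds because $\Lambda^{1/6}M/q\le Mq^{-5/6}\le r_*$.

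Suppose that $h(x,t)\ne\bar h(x,t)$. Descend through the blocks containing $x$ to the first one on which the two rules disagree. This block is split for $H$ and is a leaf for $\bar H$. Its center must have $\rho<r_*$, so its spacing is at most $\epsilon r_*$. Consequently,

$$
h\le\bar h\le\epsilon r_*,\qquad \rho(x,t)\le r_*+8\sqrt3\,\epsilon r_*\le1.3\,r_* .
$$

On this ball $r\ge0.35$. By (4), the term contributes at most $CM\epsilon^6r_*^9\le Cm\eta^6$ to $\|\delta\psi\|$.

*Third term.* Lemma 2 gives $h\le1.5\max(\eta m,\epsilon\rho)$. By (4) and (5), the contribution is at most

$$
Cm\Big\langle\int_Q\frac{\eta^6m^6+\epsilon^6\rho^6}{(\rho+m)^9\,r}\,d^3x\Big\rangle\le Cm(\eta^6+\epsilon^6\Lambda)=2Cm\eta^6 .
$$

The factor $1/r$ is harmless, since it is integrable and $\rho\ge\frac12$ wherever $r\le\frac12$. Finally, $\|\psi\|\ge cm$ by Lemma 1. ∎

The necklace may also be used with $r_*=0$, so that all trackers are refined equally. Then $h=\bar h$, and Propositions 1 and 2 hold unchanged. In that case the cancellation of the background is exact for the discrete equations.

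**Proposition 3.** *Consider any discretization, linear or not, whose update and wave extraction depend on time only through the mesh, and whose time step divides $T/p$. Apply it to the primary alone, at rest, on the necklace mesh with $r_*=0$. If it has a unique $T$-periodic solution, then the numerical waveform of that solution has no lines with $0<|k|<p$.*

*Proof.* The mesh has period $T/p$. Shifting the solution by $T/p$ thus gives another $T$-periodic solution, which by uniqueness is the same one. The waveform has period $T/p$, so its Fourier coefficients vanish unless $p$ divides $k$. ∎

This covers prolongation, regridding, dissipation and time-integration errors. For a linear scheme, it shows that the static source of the primary drops out of the band entirely.

We now compute the corresponding error for sphere-in-sphere. For $r\ge M$,

$$
\mathcal Du_0=8!\,r^{-9}f,\qquad f=\sum_{i=1}^3P_8(x_i/r)=\sum_\nu f_\nu(\theta)\,e^{i\nu\varphi}, \tag{11}
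$$

where $P_8$ is the Legendre polynomial. Note that $|f|\le3$ and that the $f_\nu$ are real. On the equator, $f=P_8(\cos\varphi)+P_8(\sin\varphi)+P_8(0)$. The classical expansion

$$
P_8(\cos\varphi)=\sum_{j=0}^8g_jg_{8-j}\,e^{i(8-2j)\varphi},\qquad g_j=4^{-j}\binom{2j}{j},
$$

together with $P_8(0)=g_4$, gives

$$
f_0(\tfrac\pi2)=2g_4^2+g_4>0,\qquad f_4(\tfrac\pi2)=2g_2g_6=\frac{693}{4096}. \tag{12}
$$

**Proposition 4.** *For all but finitely many $\Omega\in(0,1)$, there are $N_0$ and $q_0$ such that every sphere-in-sphere mesh with $N\ge N_0$ and $q\ge q_0$ has*

$$
c\,qN^{-6}\le|\delta\psi_k|/|\psi_2|\le C\,qN^{-6},\qquad k=\pm2 .
$$

*Proof.* A point on a level $l<l_{\max}$ lies outside $U_l$, so (S) gives $\rho\ge R_l/2$ there. Together with the bound on $h_{\min}$, this shows that $h\le8(\rho+m)/N$ everywhere. Hence $\mathcal E\le C\Lambda N^{-6}$.

For the primary's term we use the identity

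$$
h^6=h_0^6\Big[1-\frac{63}{64}\sum_{l<l_{\max}}64^{-l}\,\mathbf 1_{U_l}\Big],\qquad h_0=2S/N .
$$

By (S), $U_l$ differs from $B(0,R_l)\cup B(z,R_l)$ by a set of volume $O(N^{-1}+q^{-1})$, uniformly in $l$. Extending the sum to all $l$ changes it by $O(q^{-6})$. The balls $B(0,R_l)$ are static and do not radiate. The remaining part is

$$
G=\frac{63}{64}\sum_{l\ge0}64^{-l}\,\mathbf 1_{B(z,R_l)\setminus B(0,R_l)} .
$$

This function rotates rigidly with the binary, is even in $\varphi-\Omega t$, and is supported in $\frac12\le r\le R_0+1$.

Insert (11) into (6), and use $8!/560=72$. The time average selects $\nu=2-k$, and we find

$$
\delta\psi_k=-\frac{18}{\pi}Mh_0^6\Big[A_k(\Omega)+O\Big(\frac1N+\frac\Lambda q\Big)\Big], \tag{13}
$$

where

$$
A_k(\Omega)=\int_{1/2}^{R_0+1}a_k(r)\,j_2(2\Omega r)\,dr,\qquad a_k(r)=\frac{Y}{r^{7}}\oint G|_{t=0}\;f_{2-k}(\theta)\sin^2\theta\,\cos2\varphi\;d\omega .
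$$

Here $d\omega$ is the solid angle element, and $a_k$ does not depend on $\Omega$.

For $r$ just below $R_0+1$, only $l=0$ contributes to $G$. There $G|_{t=0}$ equals $63/64$ on a small cap around $(\theta,\varphi)=(\frac\pi2,0)$, and vanishes elsewhere. By (12), $a_k(r)>0$ on an interval of such $r$.

The function $A_k$ is entire. The Taylor coefficients of $j_2$ at all the powers $x^{2j+2}$, $j\ge0$, are nonzero. If $A_k$ vanished identically, $r^2a_k$ would therefore be orthogonal to every polynomial in $r^2$. By the Weierstrass theorem $a_k$ would vanish almost everywhere, a contradiction. Hence $A_2$ and $A_{-2}$ have finitely many zeros in $[0,1]$. For any other $\Omega$, the claim follows from (13) and Lemma 1. ∎

The line $k=2$ is at the frequency of the signal itself, so no frequency filter can remove this error.

### 4.3 Waveform accuracy

We can now compare the criteria at equal mismatch.

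**Theorem.** *There are $\mu_0,c_0>0$ and $q_0$ such that the following hold for all $\mu\le\mu_0$ and $q\ge q_0$.*

**(a)** *For finite $K$, the necklace with $p=K+1$ attains $\|\delta\psi\|\le\mu^{1/2}\|\psi\|$, and hence $\mathcal M\le\mu$, with*

$$
\mathcal B\le C\Lambda^{3/2}\mu^{-1/4},\qquad \mathcal N\le Cq\Lambda^{3/2}\mu^{-1/3}.
$$

**(b)** *For any $K\le\infty$, the ring attains the same accuracy with*

$$
\mathcal B\le Cq^{1/9}\Lambda^{1/2}\mu^{-1/4},\qquad \mathcal N\le Cq^{10/9}\Lambda^{1/2}\mu^{-1/3}.
$$

**(c)** *For $\Omega$ and $N$ as in Proposition 4, a sphere-in-sphere mesh with $\mathcal M\le\mu$ has*

$$
\mathcal B\ge cq^{1/2}\Lambda\mu^{-1/4},\qquad \mathcal N\ge cq^{5/3}\Lambda\mu^{-1/3}.
$$

**(d)** *An orbital-floor mesh with $\mathcal M\le\mu$ that resolves the secondary, in the sense that $\mathcal E\le\mu^{1/2}$, has*

$$
\mathcal B\ge cq^{1/3}\mu^{-1/4},\qquad \mathcal N\ge cq^{4/3}\mu^{-1/3}.
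$$

**(e)** *Suppose that a mesh guarantees $\|\delta\psi\|\le\mu^{1/2}\|\psi\|$ whenever $\mathcal Du_1$ in (6) is replaced by a periodic function $b$ with $|b|\le(\rho+m)^{-9}$. Then*

$$
\mathcal B\ge c\Lambda^{3/2}\mu^{-1/4},\qquad \mathcal N\ge cq\Lambda^{3/2}\mu^{-1/3}.
$$

*The necklace gives this guarantee at the cost stated in (a), and is therefore optimal up to a constant.*

*Proof of (a) and (b).* Take $\eta=c\mu^{1/12}$ with $c$ small. Apply Propositions 1 and 2, together with (1) and (8). The last sentence of Proposition 2 gives the guarantee claimed in (e).

*Proof of (c).* Put $X=qN^{-6}$. Proposition 4 and (8) give $\tan\vartheta\ge cX/(1+X)$. For small $\mu$, the condition $\mathcal M\le\mu$ implies $\tan\vartheta\le2\mu^{1/2}$, and hence $X\le C\mu^{1/2}$. Thus $N\ge cq^{1/6}\mu^{-1/12}$, and Proposition 1 gives both bounds.

*Proof of (d).* Only the moving set $U(t)$ makes the primary's term radiate. Write

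$$
\int_{U(t)}(h_f^6-h^6)\,d^3x=\frac{4\pi}{3}R^3h_f^6\,\big(1+\xi(t)\big),\qquad |\xi|\le\frac1{64}+O(\beta).
$$

On $U(t)$ we have

$$
r^{-9}f\,\Phi_{-2}\,e^{-2i\Omega t}=Yj_2(2\Omega)\,f(\tfrac\pi2,\Omega t)\,e^{-4i\Omega t}+O(R).
$$

The primary's contribution to $\delta\psi_{-2}$ is therefore

$$
-24\,Mh_f^6R^3\,Yj_2(2\Omega)\Big[\frac{693}{4096}+\xi'\Big],\qquad |\xi'|\le\frac3{64}+O(\beta+R). \tag{14}
$$

Since $693/4096>3/64$, the bracket is bounded away from zero when $c_0$ is small. The primary's contribution to $\delta\psi_2$ is $O(Mh_f^6R^3)$, and the secondary contributes $O(m\mu^{1/2})$ to each line. With $X=qh_f^6R^3$, equation (8) gives

$$
2\mu^{1/2}\ge\tan\vartheta\ge\frac{cX-C\mu^{1/2}}{C(1+X)},\qquad\text{so}\qquad qh_f^6R^3\le C\mu^{1/2}. \tag{15}
$$

On the shell $2(R+m)<\rho<4(R+m)$ we have $h=h_f$. Restricting (7) to this shell gives $h_f\le C(R+m)\mu^{1/12}$. If $R\ge m$, combining this with (15) yields

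$$
h_f^9\le Ch_f^6R^3\mu^{1/4}\le C\mu^{3/4}/q .
$$

If $R<m$, then $h_f\le Cm\mu^{1/12}$, which is stronger. In either case $\mathcal B\ge ch_f^{-3}\ge cq^{1/3}\mu^{-1/4}$. Restricting (7) to $\rho<m$ gives $h_{\min}\le Cm\mu^{1/12}$, and the bound on $\mathcal N$ follows.

*Proof of (e).* The function $\Phi_2e^{2i\Omega t}$ is stationary in the corotating frame and positive at $z(t)$. Its real part is thus at least $c$ on a ball $\rho<\rho_0$ of fixed radius.

Choose $b=\pm(\rho+m)^{-9}$ on this ball and $b=0$ elsewhere. The primary's term is the same for both signs. For at least one sign, therefore, $|\delta\psi_2|\ge cm\mathcal E_0$, where

$$
\mathcal E_0=\Big\langle\int_{\rho<\rho_0}h^6(\rho+m)^{-9}\,d^3x\Big\rangle .
$$

The hypothesis and Lemma 1 give $\mathcal E_0\le C\mu^{1/2}$. By Hölder's inequality,

$$
c\Lambda\le\Big\langle\int_{\rho<\rho_0}(\rho+m)^{-3}\,d^3x\Big\rangle\le\mathcal E_0^{1/3}\Big\langle\int_Qh^{-3}\,d^3x\Big\rangle^{2/3}.
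$$

Hence $\mathcal B\ge c\Lambda^{3/2}\mu^{-1/4}$. Finally, $\mathcal E_0\ge c(h_{\min}/m)^6$ gives $h_{\min}\le Cm\mu^{1/12}$, and the bound on $\mathcal N$ follows. ∎

## 5. Discussion

We have determined the optimal cost of AMR at high mass ratio in a model of a circular binary. At equal mismatch, the necklace uses fewer blocks than sphere-in-sphere by a factor of at least order $q^{1/2}(\log q)^{-1/2}$. Relative to a uniform orbital floor, the factor is at least of order $q^{1/3}(\log q)^{-3/2}$. The bounds for these two criteria concern the signed error of the actual model field, so the gain is not an artifact of comparing upper estimates.

The necklace changes only the refinement criterion. It needs $K$ fictitious trackers to protect $K$ orbital harmonics, and it leaves noise at multiples of $p\Omega$, which must be filtered. The ring needs no filter, and still improves on both earlier criteria by a power of $q$.

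The results have three limitations.

- **They are asymptotic.** By (14), a small moving sphere of radius $R$ on an orbit of radius $D$ produces a spurious line of relative amplitude about $4q\,(h_f/D)^6(R/D)^3$. This is negligible at the mass ratios and resolutions simulated so far. We claim no speed-up for the runs of [5, 6, 10], and at equal masses our results do not conflict with the ranking found in [5].
- **Apart from Proposition 3, they concern the model (6).** It is linear, has a prescribed orbit, and omits prolongation errors, initial gauge transients and accumulated orbital dephasing. We have not proved stability of a discrete scheme, or error bounds for the Einstein equations. We also do not model the wavelet refinement that accompanies the floor in [9, 10].
- **Optimality holds in the sense of part (e).** It covers meshes whose accuracy is guaranteed by the size of the secondary's truncation error. A criterion that exploited the sign of that error might remove the remaining logarithm.

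Proposition 3 suggests an inexpensive test in an existing code. One can evolve a single black hole while empty refinement spheres circle it, first with one tracker and then with $p$. Once transients have decayed, the lines below $p\Omega$ should be absent in the second run. Eccentric, precessing and inspiralling orbits are the natural next cases for the analysis.
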